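\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\numberwithin{equation}{section}

\title{A Topology-Independent Limit on the Control\\ of LVS de Sitter Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known bounds on the corrections to anti-brane-uplifted dS vacua in the LARGE-volume scenario either concern a single Calabi-Yau orientifold or depend on topological data that are left free. We remove this dependence for models with two K\"ahler moduli in which the small divisor carries an instanton or an isolated D7 stack. Using Mori theory, we show that the D3 tadpole of every such model, toric or not, is at most $3678$. For isolated stacks, it is at most $978$ unless the orientifold is a $\PP^1$-bundle over $\PP^2$, and at most $166$ if there are two or more O3 planes. We deduce that the largest of the standard control parameters exceeds $0.12$ in every candidate dS vacuum, and exceeds $0.3$ if the D7 tadpole is cancelled locally. This holds for all $g_s$, $W_0$ and throat fluxes and for any non-perturbative prefactor $|A_s|\le 10^3$. No choice of geometry can therefore give control at the ten-percent level in this class of models.
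\end{abstract}

\section{Introduction}

In the LARGE-volume scenario (LVS) \cite{BBCQ,CQS}, a non-perturbative effect on a small divisor competes with an $\alpha'$ correction and fixes the volume of a Calabi-Yau (CY) orientifold at an exponentially large value. An anti-D3 brane in a warped throat \cite{KS,KKLT} is then supposed to raise the vacuum energy above zero. An explicit model of this kind was built in \cite{CQV}. Since it is disputed whether string theory has dS vacua at all \cite{DVR,OOSV}, one would like to know how reliable such a construction can be made.

Junghans \cite{J1} turned this into a quantitative question by associating a control parameter $\lambda_i$ to each of several corrections. He found that the largest of them is at least $0.605$ in every dS vacuum of the model of \cite{CQV}, and asked whether other geometries can do much better. Gao, Hebecker, Schreyer and Venken \cite{PTC} showed that better control requires a larger D3 tadpole $Q_3$. This requirement was tightened using corrections to the anti-brane action in \cite{HSV,SV}. See also \cite{Lust} for a recent constraint from anti-brane backreaction and \cite{J3} for related problems of the T-brane uplift.

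The result closest to ours is that of \cite{J2}. It bounds the control parameters for $h^{1,1}=2$ and $A_s=1$ in terms of $Q_3$ and four further numbers describing the compactification. Depending on these numbers and on the desired accuracy, the required tadpole lies between $\mathcal{O}(500)$ and $\mathcal{O}(10^6)$ or more. That bound tends to zero as $Q_3$ grows, and tadpoles up to $6664$ occur among toric orientifolds \cite{CQSV}. It thus remained possible that a suitable geometry exists, perhaps outside the known databases.

Here we settle this question for models with $h^{1,1}=2$ in which the small divisor carries an instanton or a D7 stack that meets no other D7 branes. The point is that the small divisor severely restricts the geometry. In the instanton case, contracting it turns the orientifold into a Fano threefold with canonical singularities, whose degree is bounded \cite{JLL}. In the case of a stack, we can determine the second extremal contraction of the orientifold directly. Altogether, we find
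\begin{equation}
Q_3\le 3678. \label{main1}
\end{equation}
Combining the underlying classification with the equations of motion, we show that the largest control parameter $\lambda$ satisfies
\begin{equation}
\lambda>0.12 \quad\text{in general},\qquad \lambda>0.3\quad\text{for local D7-tadpole cancellation}. \label{main2}
\end{equation}
These bounds contain no topological data and use no database. We also do not expand the solution in $g_s$ or $1/Q_3$, and we replace the usual choice $A_s=1$ by $|A_s|\le10^3$. Under our assumptions, the constant $0.12$ cannot be raised beyond about $0.15$.

Section \ref{sec:lvs} collects the potential, the control parameters and our assumptions. In Section \ref{sec:tadpole}, we reduce the tadpole to a single intersection number, which we bound in Section \ref{sec:geo}. We derive \eqref{main2} in Section \ref{sec:control} and discuss its meaning and limitations in Section \ref{sec:concl}.

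\section{LVS Potential and Control Parameters}
\label{sec:lvs}

\subsection{Potential}

We work with the potential of \cite{CQV,J1,J2} for the volume $\V$, the small modulus $\tau_s$ and the conifold modulus $\zeta$:\footnote{As in these works, we set the two normalization constants of the throat ($\gamma_0$ and $\Lambda_0$ in \cite{J1}) to 1. The off-shell $\zeta$ dependence was questioned in \cite{LR}. We take \eqref{V} as the definition of the scenario.}
\begin{align}
V&=\frac{4a_s^2|A_s|^2g_s\sqrt{\tau_s}\,\e^{-2t'}}{3\kappa_s\V}-\frac{2a_s|A_s|g_s\tau_s|W_0|\e^{-t'}}{\V^2}+\frac{3\hat\xi|W_0|^2}{8\sqrt{g_s}\V^3}\notag\\
&\quad+\frac{\zeta^{4/3}}{2\pi^2c'\V^{4/3}}\left[\frac{\pi c'c''}{g_sM^2}+\frac14(x+\ln\zeta)^2\right]. \label{V}
\end{align}
Here $c'=1.18$, $c''=1.75$, $K$ and $M$ are the throat fluxes, $\chi_s$ is the Euler number of the small divisor, and
\begin{equation}
t=a_s\tau_s,\qquad t'=t-\frac{a_s\chi_s}{24g_s},\qquad x=\frac{2\pi K}{g_sM},\qquad N=KM .
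\end{equation}
The $\alpha'^3$ coefficient depends on the class $D$ of the O7 planes \cite{BBHL,MPS}:
\begin{equation}
\hat\xi=-\frac{\zeta(3)\hat\chi}{2(2\pi)^3}>0,\qquad \hat\chi=\chi(X)+2D^3 .
\end{equation}
We will also use
\begin{equation}
z=\Big(\frac{\hat\xi}{2\kappa_s}\Big)^{2/3},\quad \theta=\frac{\kappa_s\sqrt z}{a_s},\quad t_0=\frac{a_sz}{g_s},\quad w=\frac{t-1}{4t-1},\quad r=\sqrt{1-\frac{64\pi c'c''}{9g_sM^2}} .
\end{equation}

The minimum in the $\zeta$ direction exists for real $r>0$ and lies at $\zeta=\e^{-x-3(1-r)/4}$. The second line of \eqref{V} then equals $q_0\zeta^{4/3}/2\V^{4/3}$. The constant $q_0$ and the uplift parameter $\alpha$ are
\begin{equation}
q_0=\frac{9(1-r)}{32\pi^2c'},\qquad \alpha=\frac{20a_sq_0\zeta^{4/3}\V^{5/3}}{27g_s|W_0|^2\kappa_s\sqrt{\tau_s}} . \label{alpha}
\end{equation}
The $\tau_s$ equation gives
\begin{equation}
\V=\frac{3w\kappa_s\sqrt{\tau_s}|W_0|}{a_s|A_s|}\,\e^{t'} . \label{vol}
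\end{equation}
In units of $g_s\kappa_s|W_0|^2\tau_s^{3/2}/\V^3$, the four terms in \eqref{V} are now $12w^2$, $-6w$, $\frac34(t_0/t)^{3/2}$ and $27\alpha/40t$. The $\V$ equation is therefore exactly
\begin{equation}
\Big(\frac{t_0}{t}\Big)^{3/2}=1-\frac{8t+1}{(4t-1)^2}-\frac{2\alpha}{5t} . \label{teq}
\end{equation}

Following \cite{J1}, we call a solution with $1<\alpha<\frac94$ a candidate dS vacuum. The potential \eqref{V} presupposes $\zeta\ll1$. We include this in the definition in the very weak form $x\ge\frac98$.

\subsection{Control Parameters}

In our notation, the parameters of \cite{J1,J2} that we need are
\begin{gather}
\lambda_1=\max\left(\frac{10+\alpha+4\alpha^2}{30(\alpha-1)},\frac{135-16\alpha+16\alpha^2}{120(\frac94-\alpha)}\right)\frac1{t_0},\qquad
\lambda_3=\frac{10\,mN}{9g_s\theta\,\V^{2/3}},\notag\\
\lambda_4=\max\left(\frac1{\alpha-1},\frac1{\frac94-\alpha}\right)\frac{\alpha\,(1+1/r)}{2(g_sM)^2},\qquad
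\lambda_5=\frac{16\,m|W_0|^2}{27\theta\,\V^{2/3}},\qquad \lambda_6=\frac{a_sg_s}{3\kappa_s}, \label{lambdas}
\end{gather}
where $m=\max\big(\frac1{\alpha-1},\frac{11}{9-4\alpha}\big)\ge3$. They measure the small-$g_s$ expansion of the solution ($\lambda_1$), warping ($\lambda_3$), the curvature at the tip of the throat ($\lambda_4$), higher $F$ terms ($\lambda_5$) and loop corrections ($\lambda_6$). Unknown numerical coefficients are set to 1. We define
\begin{equation}
\lambda=\max(\lambda_1,\lambda_3,\lambda_4,\lambda_5,\lambda_6).
\end{equation}
Including the remaining parameter $\lambda_2$ of \cite{J1} could only increase $\lambda$.

\subsection{Assumptions}
\label{sec:ass}

\paragraph{Geometry.} $X$ is a smooth projective CY threefold with $h^{1,0}=h^{2,0}=0$ and $h^{1,1}=h^{1,1}_+=2$. The fixed locus of the O3/O7 involution $\sigma$ consists of a smooth divisor $D$ and $n$ isolated points. The small divisor $D_s$ is a smooth del Pezzo surface which is diagonal, i.e., every divisor class of $X$ restricts to a multiple of $K_{D_s}=D_s|_{D_s}$. Its degree $d=D_s^3\in\{1,\dots,9\}$ determines
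\begin{equation}
\kappa_s=\frac{\sqrt2}{3\sqrt d},\qquad \chi_s=12-d .
\end{equation}
Adding a suitable positive multiple of $D_s$ to an ample class gives a nef and big class that vanishes precisely on the curves in $D_s$. This class defines an extremal contraction $X\to X'$ of $D_s$ to a point \cite{KM}. The divisor $D_s$ is $\sigma$-invariant, since $\sigma(D_s)$ has the same class and is thus negative on all curves in $D_s$. We decompose
\begin{equation}
D=H-\nu D_s,\qquad H\cdot D_s=0,\qquad h=H^3 . \label{H}
\end{equation}
Because $D$ is effective, $H$ is either zero or nef and big. If $D_s$ is an O7 plane, it is disjoint from the rest of $D$ and $\nu=-1$. Otherwise, $D|_{D_s}=-\nu K_{D_s}$ is effective and $\nu\ge0$.

\paragraph{Non-perturbative effect.} We assume that the D7 branes on $D_s$, if there are any, do not intersect the other D7 branes. The total D7 class is $8D$. Restricting it to $D_s$ shows that such a stack consists of $-8\nu$ branes. This leaves two cases:
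\begin{itemize}
\item[(I)] $D_s$ is wrapped by neither an O7 plane nor a D7 brane. The superpotential is due to an instanton, and $a_s=2\pi$.
\item[(G)] $D_s$ is an O7 plane carrying an SO(8) stack. The superpotential is due to SO(8) gaugino condensation, and $a_s=\pi/3$.
\end{itemize}
The model of \cite{CQV} belongs to case (G).

\paragraph{Other D7 branes.} These may form any collection of brane/image-brane pairs on smooth divisors and Whitney branes \cite{CDE}. We assume that worldvolume fluxes carry non-negative D3 charge, as anti-self-dual fluxes do. Local cancellation means that all D7 branes lie on the O7 planes, eight on each.

\paragraph{Throat.} We count $Q_3$ on $X$, as in \cite{J1}. Since \eqref{V} describes a throat without O7 planes, we allow two possibilities. Either the throat is mapped to itself and has two O3 planes at its tip \cite{GQV,CQV}, or it is mapped to a second throat of the same charge. The tadpole condition is then
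\begin{equation}
N\le Q_3\quad\text{for } n\ge2,\qquad 2N\le Q_3\quad\text{for } n\le1 . \label{throat}
\end{equation}

\paragraph{Prefactor.} We assume $|A_s|\le10^3$. This is only used if $|\hat\chi|>3500$.

\section{The D3 Tadpole}
\label{sec:tadpole}

\subsection{An Index Formula}

We first eliminate the second Chern class $c_2$ of $X$ by a standard application of the holomorphic Lefschetz theorem \cite{AS}. Since $\sigma^*\Omega=-\Omega$, the Lefschetz number of $\mathcal{O}_X$ is 2. Using $\chi(D)=D^3+c_2\cdot D$, we have
\begin{equation}
2=\frac n8+\int_D\frac{\mathrm{td}(D)}{1+\e^{-D}}=\frac n8+\frac{c_2\cdot D-D^3}{24}
\end{equation}
and thus
\begin{equation}
c_2\cdot D=48+D^3-3n . \label{index}
\end{equation}
Let $\pi:X\to B=X/\sigma$ be the quotient map. Substituting \eqref{index} into $\chi(X)=2\chi(B)-\chi(D)-n$ gives
\begin{equation}
\hat\chi=2\chi(B)+2n-48 . \label{chihat}
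\end{equation}
We note for later use that $B$ is $\mathbb{Q}$-factorial of Picard number 2 and that $\pi^*K_B=-D$. Its only singularities are $n$ terminal points of type $\frac12(1,1,1)$.

\subsection{D7-brane Configurations}

An O3 plane contributes $\frac12$ to $Q_3$, and the O7 planes contribute $\chi(D)/6$. A pair or a Whitney brane of total class $\Sigma$ contributes $(c_2\cdot\Sigma+C_\Sigma)/24$ before fluxes are included, where \cite{CDE,CMV,CQSV}
\begin{equation}
C_\Sigma=\tfrac14\Sigma^3\quad\text{(pair)},\qquad C_\Sigma=\Sigma^3-3\Sigma^2\cdot D+3\Sigma\cdot D^2\quad\text{(Whitney)} .
\end{equation}
The classes $\Sigma$ add up to $8D$. With \eqref{index}, we obtain
\begin{equation}
Q_3\le24-n+\frac23D^3+\frac1{24}\sum_\Sigma C_\Sigma . \label{Qgen}
\end{equation}

Consider the branes that do not wrap $D_s$. There are none if $H=0$. Otherwise, we write $\Sigma=\beta H-\gamma D_s$. We have $\beta\ge0$ because $\Sigma\cdot H^2\ge0$, and $\gamma\ge0$ because $\Sigma|_{D_s}$ is effective. The coefficients $\beta$ add up to 8. For the two types of branes,
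\begin{equation}
C_\Sigma=\tfrac14(\beta^3h-\gamma^3d),\qquad C_\Sigma=\beta(\beta^2-3\beta+3)h-\gamma(\gamma^2-3\gamma\nu+3\nu^2)d .
\end{equation}
The terms proportional to $d$ are non-positive. Since $0\le\beta\le8$, both expressions are at most $43\beta h$. The sum over these branes is therefore at most $344h$. In case (G), the SO(8) stack adds $8d$. For local cancellation, the full sum in \eqref{Qgen} equals $8D^3$, as the components of $D$ are disjoint. Using $D^3=h-\nu^3d$, we conclude that
\begin{equation}
Q_3\le\begin{cases}24-n+\mu h&\text{in case (I)},\\ 24-n+d+\mu h&\text{in case (G)},\end{cases} \label{Qh}
\end{equation}
where $\mu=15$ in general and $\mu=1$ for local cancellation.

\section{Geometry of the Orientifold}
\label{sec:geo}

It remains to bound $h$. The relation between CY involutions and singular Fano threefolds was used in \cite{Lee} to study $h^{1,1}=1$. Our argument in case (G) adapts an idea from the theory of smooth Fano manifolds, namely that a divisor whose curves are all numerically proportional restricts the other extremal contractions (see, e.g., \cite{CD}).

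\subsection{Instantons}

We claim that $h\le144$ in case (I). We may assume $H\neq0$. Consider $B'=X'/\sigma$ and the map $\psi:B\to B'$ contracting $E=\pi(D_s)$. As a finite quotient of $X'$, the threefold $B'$ is $\mathbb{Q}$-factorial of Picard number 1. Since $D_s$ is not pointwise fixed, $\pi^*E=D_s$. Comparing $\pi^*K_B=-D$ with \eqref{H}, we find
\begin{equation}
K_B=\psi^*K_{B'}+\nu E,\qquad \pi^*\psi^*K_{B'}=-H .
\end{equation}
As $B$ is terminal and $\nu\ge0$, the first equation shows that $B'$ has canonical singularities. The second shows that $-K_{B'}$ is ample with $(-K_{B'})^3=h/2$.

Jiang, Liu and Liu proved that every $\mathbb{Q}$-factorial canonical Fano threefold of Picard number 1 has $(-K)^3\le72$ \cite{JLL}. Hence $h\le144$, and \eqref{Qh} gives
\begin{equation}
Q_3\le2184\quad\text{in general},\qquad Q_3\le168\quad\text{for local cancellation}. \label{QI}
\end{equation}
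The same bounds hold for any $h^{1,1}=h^{1,1}_+$ if $X$ has $h^{1,1}-1$ disjoint diagonal del Pezzo divisors, all of type (I). One only has to sum the $\gamma$ and $\nu$ terms above over these divisors and contract all of them.

\subsection{Gaugino Condensation}
\label{sec:G}

In case (G), $B'$ is not canonical and we need a different argument. Let $\iota$ be the divisibility of $K_{D_s}$, so that $\iota=3$ for $\PP^2$, $\iota=2$ for $\PP^1\times\PP^1$ and $\iota=1$ otherwise. We will show that one of the following holds:
\begin{itemize}
\item[(G0)] $h=0$ and $n=12+d$.
\item[(G1)] $B$ is a $\PP^1$-bundle over $\PP^2$, with $d=9$, $h=243$, $n=0$ and $\hat\chi=-36$.
\item[(G2)] $h=d$.
\item[(G3)] $h\le(1+2\iota)d$. If $n\ge2$, then moreover $d\le2$ and $h\le2d$.
\end{itemize}

If $D=D_s$, then \eqref{index} and $c_2\cdot D_s=12-2d$ give (G0). Otherwise, $D=D_s+D_b$, where $D_b$ has class $H$. The surfaces $E=\pi(D_s)$ and $S=\pi(D_b)$ are disjoint. They avoid the singular points of $B$ and are thus Cartier divisors. From $\pi^*E=2D_s$ and $\pi^*S=2D_b$, we get
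\begin{equation}
-2K_B\equiv S+E,\qquad S^3=4h,\qquad E^3=4d,\qquad E|_E=2K_E . \label{SE}
\end{equation}

The Mori cone of $B$ has two extremal rays. One contains all curves in $E$. On this ray, the nef divisor $S$ vanishes and $E$ is negative. On the other ray $R$, we have $S\cdot R>0$ because $S\not\equiv0$, and $E\cdot R>0$ because $-E$ cannot be nef. So $K_B\cdot R<0$, and the cone theorem \cite{KM} provides a contraction $\varphi:B\to Y$ of $R$. Here $Y$ is normal of Picard number 1, and every class that vanishes on $R$ is pulled back from $Y$. Since $S$ and $E$ are Cartier, every curve $C$ in $R$ satisfies
\begin{equation}
S\cdot C\ge1,\qquad E\cdot C\ge1,\qquad -K_B\cdot C\ge1 . \label{length}
\end{equation}

No fibre of $\varphi$ has dimension two or more. Such a fibre would meet $E$ by \eqref{length}, and the intersection would contain a curve belonging to both rays. Therefore $\varphi$ is either a fibration over a surface or birational.

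\subsubsection{Fibrations}

The general fibre $\ell$ is a $\PP^1$ with $-K_B\cdot\ell=2$. Setting $k=E\cdot\ell$, we have $S\cdot\ell=4-k$ and $k\in\{1,2,3\}$. The class $kS-(4-k)E$ is pulled back from the surface $Y$, so that its cube vanishes:
\begin{equation}
k^3h=(4-k)^3d .
\end{equation}
For $k=3$, this contradicts the integrality of $h$, since $d\le9$. For $k=2$, it is (G2).

For $k=1$, the map $E\to Y$ is finite and birational and thus an isomorphism. So $E$ is a del Pezzo surface of Picard number 1, i.e., $E=\PP^2$, $d=9$ and $h=243$. The map $\varphi$ is flat, because $B$ is Cohen-Macaulay, $Y$ is smooth and all fibres are curves. Every fibre is then a Cohen-Macaulay curve of arithmetic genus 0 on which the relatively ample Cartier divisor $E$ has degree 1. It is therefore irreducible and reduced, hence a $\PP^1$. It follows that $B$ is a smooth $\PP^1$-bundle with $n=0$ and $\chi(B)=6$. By \eqref{chihat}, $\hat\chi=-36$. This is (G1).

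\subsubsection{Birational Contractions}

We first show that the contracted curves avoid the O3 planes, using an argument of Mori \cite{Mori88}. Let $C$ be such a curve and $L=(\omega_B\otimes\mathcal{O}_C)/\text{torsion}$. Relative vanishing gives $R^1\varphi_*\mathcal{O}_B=R^1\varphi_*\omega_B=0$. As the fibres are at most one-dimensional, this implies $H^1(\mathcal{O}_C)=H^1(L)=0$. Thus $C=\PP^1$ and $\deg L\ge-1$. The natural map $L^{\otimes2}\to\mathcal{O}_B(2K_B)|_C$ vanishes at every $\frac12(1,1,1)$ point on $C$. Hence $-K_B\cdot C\le1$, with equality only if $C$ contains no such point.

By \eqref{length}, equality holds and $S\cdot C=E\cdot C=1$. We may now resolve the O3 points, which does not affect the contracted curves, and apply the classification of extremal contractions of smooth threefolds \cite{Mori82}. The only birational one with one-dimensional fibres is the blow-up of a smooth curve $\Gamma$. Its exceptional divisor $F$ is a $\PP^1$-bundle over $\Gamma$ whose fibres $\ell$ have $F\cdot\ell=-1$. Therefore
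\begin{equation}
F\equiv pS-(p+1)E
\end{equation}
for some rational $p$. We have $p>0$, because $F\cdot S^2\ge0$ and $F\not\equiv-E$. The class $S-E$ is pulled back from $Y$ and $\varphi(F)$ is a curve. Thus $(S-E)^2\cdot F=0$, which reads
\begin{equation}
h=\Big(1+\frac1p\Big)d . \label{hp}
\end{equation}
The class $F|_E=-2(p+1)K_E$ is integral, so that $2p\iota$ is a positive integer. This proves $h\le(1+2\iota)d$.

We finally determine $n$. The curve $F\cap E$ is a section of $F\to\Gamma$. Adjunction on $E$ gives its genus as $g_\Gamma-1=(p+1)(2p+1)d$. The surface $\tilde F=\pi^{-1}(F)$ is the double cover of $F$ branched along the disjoint sections $F\cap E$ and $F\cap S$. It is thus again a $\PP^1$-bundle over $\Gamma$, and
\begin{equation}
c_2\cdot\tilde F=\chi(\tilde F)-K_{\tilde F}^2=4(g_\Gamma-1)=4(p+1)(2p+1)d .
\end{equation}
On the other hand, $\tilde F\equiv2pD_b-2(p+1)D_s$. We have $c_2\cdot D_s=12-2d$, and \eqref{index} gives $c_2\cdot D_b=36+h+3d-3n$. With \eqref{hp}, this yields
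\begin{equation}
c_2\cdot\tilde F=48p-24-6pn+(12p+6)d .
\end{equation}
Comparing the two expressions, we find
\begin{equation}
n=\frac{(2p-1)\,\big(12-(2p+1)d\big)}{3p} .
\end{equation}
The only possibilities with $p<\frac12$ are $(d,p)=(9,\frac16),(9,\frac13),(8,\frac14)$, for which $n=0,1,0$. For $p=\frac12$, we get $n=0$. So $n\ge2$ requires $p>\frac12$ and $(2p+1)d<12$. This implies in turn $d\le5$, $\iota=1$, $p\ge1$ and $d\le3$. If $d=3$, then $p=1$ and $n=1$. Hence $n\ge2$ implies $d\le2$ and $h\le2d$, which completes the proof of (G3).

\subsection{Maximal Tadpoles}
\label{sec:max}

We now insert these results into \eqref{Qh}. In case (G1), $Q_3\le3678$, and $Q_3\le276$ for local cancellation. In the other cases of (G), $h\le63$ and $Q_3\le978$. Together with \eqref{QI}, this establishes \eqref{main1}. The value $3678$ is the geometric tadpole of the elliptic CY $\PP_{1,1,1,6,9}[18]$, with $\sigma$ the inversion of the fibre and a Whitney brane of class $8D_b$. As a check, (G1) gives $\chi(X)=-36-2(243+9)=-540$, which is the Euler number of this manifold.

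For $n\ge2$, case (G) only allows $Q_3\le22+16\cdot9=166$. The model of \cite{CQV} has $d=9$ and $D^3=18$, so that $h=d$, and its tadpole is $149$ \cite{J1}. No model with the same ingredients can exceed this by more than 17 units.

For the next section, we need the resulting bounds on the throat charge. From \eqref{throat}, we obtain
\begin{equation}
\begin{array}{l|cc}
&\text{general}&\text{local cancellation}\\\hline
\text{(I)}&N\le2184&N\le168\\
\text{(G1)}&N\le1839&N\le138\\
\text{other (G)}&N\le163\sqrt d&N\le28\ \ (d\le2),\quad N\le48\ \ (d\ge3)
\end{array} \label{Nmax}
\end{equation}
To verify the last row, note that $N\le12$ in case (G0). In cases (G2) and (G3) with $n\ge2$, we have $N\le22+d+\mu h$, where either $h=d$, or $d\le2$ and $h\le2d$. With $n\le1$, we have $N\le\frac12[24+d+\mu(1+2\iota)d]$. The general bound is saturated by $d=9$, $\iota=3$, for which this expression equals $489$.

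\section{A Universal Bound on Perturbative Control}
\label{sec:control}

We now prove \eqref{main2} by contradiction. Suppose that a candidate dS vacuum has $\lambda\le\Lambda$, where $\Lambda=0.12$ in general and $\Lambda=0.3$ for local cancellation. We will derive incompatible upper and lower bounds on the length $x$ of the throat.

\subsection{Upper Bound on the Throat Length}

On $1<\alpha<\frac94$, the first entry of the maximum in $\lambda_1$ decreases and the second increases. Both exceed $1.49$ at $\alpha=1.44$, so that $\lambda_1\ge1.49/t_0$. Together with $\lambda_6$, this gives
\begin{equation}
g_s\le\frac\Lambda b,\qquad b=\max\Big(b_0,\frac{1.49}{a_sz}\Big),\qquad b_0=\frac{a_s}{3\kappa_s}=a_s\sqrt{\frac d2} . \label{gs}
\end{equation}
It also gives $t_0>4.96$. By \eqref{teq}, $t>t_0$. The right-hand side of \eqref{teq} then exceeds $0.7$, and
\begin{equation}
1<(t/t_0)^{1/2}<1.127,\qquad w>0.21 . \label{tt0}
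\end{equation}

The $\alpha$-dependent factor in $\lambda_4$ is smallest at $\alpha=\frac{13}8$. With $r\le1$, we get $\lambda_4\ge2.6/(g_sM)^2$. Since $g_sM^2=2\pi N/x$, it follows that
\begin{equation}
x\le2.42\,g_sN\Lambda . \label{x1}
\end{equation}
Furthermore, $r$ is only real for $g_sM^2>46.1$ \cite{BDGL}. Combining these facts, we have
\begin{equation}
x\le\min\left(\frac{2.42\,N\Lambda^2}{b},\ 0.137\,N\right). \label{upper}
\end{equation}

\subsection{Lower Bound on the Throat Length}

We now eliminate $\V$ and $W_0$ in favor of $\lambda_3$ and $\lambda_5$. This step is due to \cite{PTC}, and we carry it out keeping all terms in $g_s$. The expressions for $q_0$, $r$ and $\zeta$ give
\begin{equation}
q_0\zeta^{4/3}=\frac{c''x}{\pi^2N}\,\frac{\e^{r}}{1+r}\,\e^{-1-4x/3}\ge\frac{c''x}{\pi^2N}\,\e^{-1-4x/3} . \label{q1}
\end{equation}
Using \eqref{lambdas} and $\kappa_s\sqrt{\tau_s}/a_s=\theta\,(t/g_st_0)^{1/2}$ in \eqref{alpha}, we also have
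\begin{equation}
q_0\zeta^{4/3}=\frac{729}{320}\Big(\frac9{10}\Big)^{3/2}\frac{\alpha}{m^{5/2}}\Big(\frac t{t_0}\Big)^{1/2}\frac{g_s^2\theta^{7/2}\lambda_3^{3/2}\lambda_5}{N^{3/2}}\le0.188\,\frac{g_s^2\theta^{7/2}\Lambda^{5/2}}{N^{3/2}} . \label{q2}
\end{equation}
The inequality follows from \eqref{tt0} and the fact that $\alpha/m^{5/2}$ is largest at $\alpha=\frac43$, where $m=3$.

We combine \eqref{q1} and \eqref{q2}, bound the remaining factor $N^{-1/2}$ by $(2.42g_s\Lambda/x)^{1/2}$ using \eqref{x1}, and insert \eqref{gs}. The result is
\begin{equation}
f(x)\equiv x^{3/2}\e^{-4x/3}\ \le\ 4.5\,\theta^{7/2}b^{-5/2}\Lambda^{11/2}\equiv\Phi . \label{lower}
\end{equation}
Since $f$ decreases for $x\ge\frac98$, this is a lower bound on $x$.

\subsection{Moderate Euler Numbers}

Assume first that $z\le9$. As $\kappa_s\ge\sqrt2/9$, this includes all models with $|\hat\chi|\le3500$. We then have $\theta=\sqrt z/3b_0\le1/b_0$, where $b_0\ge4.44\sqrt d$ in case (I) and $b_0\ge0.74\sqrt d$ in case (G). In case (G1), we know more. There, $\hat\chi=-36$ gives $z\approx0.4255$ and thus $b\ge3.34$ and $\theta\le0.098$.

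Table \ref{tab} lists these bounds. It also lists a number $x_*\ge x$, obtained by inserting \eqref{Nmax} into \eqref{upper} and rounding up. Since $\frac98\le x\le x_*$, \eqref{lower} requires $f(x_*)\le\Phi$. The last two columns show that this fails in every row.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|ccc|ccc|}
\hline
$\Lambda$&case&$N\le$&$b\ge$&$\theta\le$&$x_*$&$\ln f(x_*)$&$\ln\Phi$\\\hline
$0.12$&(I)&$2184$&$4.44$&$0.226$&$17.2$&$-18.67$&$-19.09$\\
&(G1)&$1839$&$3.34$&$0.098$&$19.2$&$-21.17$&$-21.30$\\
&other (G)&$163\sqrt d$&$0.74\sqrt d$&$1.36$&$7.7$&$-7.20$&$-8.33$\\\hline
$0.3$&(I)&$168$&$4.44$&$0.226$&$8.3$&$-7.89$&$-14.05$\\
&(G1)&$138$&$3.34$&$0.098$&$9.0$&$-8.70$&$-16.26$\\
&other (G), $d\le2$&$28$&$0.74$&$1.36$&$3.84$&$-3.10$&$-3.29$\\
&other (G), $d\ge3$&$48$&$1.28$&$0.79$&$6.6$&$-5.97$&$-6.56$\\\hline
\end{tabular}
\caption{Comparison of \eqref{upper} and \eqref{lower}. The last column gives the largest value of $\ln\Phi$ allowed by the listed bounds on $b$ and $\theta$. The last two rows use the second entry of the minimum in \eqref{upper}, and the others use the first.}
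\label{tab}
\end{table}

\subsection{Large Euler Numbers}

It remains to treat $z>9$, which does not occur in case (G1). This is the only place where $A_s$ enters. From $t>t_0$, $\chi_s\le11$ and \eqref{gs}, we get
\begin{equation}
t'>\Big(9-\frac{11}{24}\Big)\frac{a_sb_0}{0.3}>\begin{cases}790&\text{in case (I)},\\22&\text{in case (G)}.\end{cases}
\end{equation}
In \eqref{alpha}, we write $|W_0|^2/\V^{5/3}=(|W_0|^2/\V^{2/3})^{1/4}(|W_0|/\V)^{3/2}$. We express the first factor through $\lambda_5$ and the second through \eqref{vol}. With $t>t_0$, this yields
\begin{equation}
q_0\zeta^{4/3}\le\frac{27\alpha}{20}\Big(\frac{27\lambda_5}{16m}\Big)^{1/4}\frac{g_s^{5/4}}{\theta^{1/4}}\Big(\frac{|A_s|\e^{-t'}}{3w}\Big)^{3/2}\le1.2\,\big(|A_s|\e^{-t'}\big)^{3/2} .
\end{equation}
In the last step, we used \eqref{tt0} and $\theta\ge1/b_0$, which gives $g_s^{5/4}\theta^{-1/4}\le0.3^{5/4}/0.74$. Comparing with \eqref{q1} for $N\le2184$ and $x\ge\frac98$, we find
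\begin{equation}
\frac43x\ge\frac32\big(t'-\ln|A_s|\big)-11 .
\end{equation}
For $|A_s|\le10^3$, this means $x>800$ in case (I) and $x>8.6$ in case (G). Both exceed the corresponding values of $x_*$ in Table \ref{tab}, whose derivation did not use $z\le9$. This completes the proof of \eqref{main2}.\footnote{If \eqref{throat} is relaxed to $N\le Q_3$ for all $n$, the bounds on $N$ at most double. Dividing $\Lambda=0.12$ by $\sqrt2$ then keeps $x_*$ fixed and lowers $\Phi$, so that $\lambda>0.084$ still holds.}

\subsection{Sharpness}

The constant $0.12$ is close to the best one that follows from our assumptions. Consider case (G1) with
\begin{equation}
\alpha=1.44,\qquad g_s=0.041,\qquad K=15,\qquad M=120 ,
\end{equation}
so that $N=1800$ respects \eqref{Nmax}. Here $\lambda_1\approx\lambda_4\approx0.138$ and $\lambda_6\approx0.091$. The equalities in \eqref{q1} and \eqref{q2} give $\lambda_3^{3/2}\lambda_5\approx8.5\cdot10^{-3}$. We can choose $W_0$ and $A_s$ to realize this value of $\alpha$ with $\lambda_3=\lambda_5$, which requires $|A_s|\sim10^{-5}$. We then have $\lambda\approx0.15$. This is a solution of the effective potential only, and we do not claim that any choice of fluxes realizes it.

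\section{Conclusions}
\label{sec:concl}

We have shown that the small divisor of the LVS limits the D3 tadpole and thereby the control over dS vacua with an anti-brane uplift. For $h^{1,1}=2$ and an instanton or isolated stack on the small divisor, at least one control parameter always exceeds $0.12$. The obstruction found in one model in \cite{J1} thus persists, with a smaller constant, for every geometry in this class. This confirms at the ten-percent level the suspicion of \cite{J2} that the topological requirements for control cannot be met. Values $\lambda\le0.3$ are only possible if the D7 branes are moved off the O7 planes. This is the situation in which further, unsuppressed corrections from the varying dilaton were argued to arise \cite{J1,J2}.

Our bounds concern control parameters and do not prove that the vacua are absent. The actual corrections also involve coefficients that are mostly unknown and could be smaller or larger than 1. For example, the known curvature contribution to the coefficient of $\lambda_4$ has magnitude $5.9$ \cite{HSV,SV}. We also let the throat use up the whole tadpole and ignored flux quantization, so that actual string vacua should obey stronger bounds.

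Several cases are not covered. Stacks on $D_s$ that intersect other D7 branes allow other values of $a_s$. The inequalities \eqref{upper} and \eqref{lower} still apply to them, but we have not derived the necessary bounds on $Q_3$ and $\hat\chi$. For $h^{1,1}>2$, we have the tadpole bound \eqref{QI} when all small divisors carry instantons, but no bound on $\lambda$. We have also not treated singular CYs, fibred LVS models or F-theory compactifications without a weak-coupling limit. Within the LVS with anti-brane uplift, a search for better-controlled dS vacua has to turn to settings such as these.

\end{document}
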